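\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Equivalence of the guessed and the derived shell dynamics
  for an arbitrary equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Two Hamiltonian descriptions of a spherical thin shell are compared, one
  guessed from the equations of motion and one derived from the
  Einstein-Hilbert action. H\'aj\'{\i}\v{c}ek showed for dust that they are
  locally but not globally equivalent, if the equivalence map has to preserve
  the radial state of the shell. Here the problem is solved for every equation
  of state. A local map exists precisely at the states that are not static. A
  global map exists if and only if the shell has neither a static state nor a
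  finite escape energy. This excludes all non-negative pressures but admits a
  large class of shells with tension. Under two mild assumptions, the
  criterion remains the same if the map has to preserve only the total energy.
  For dust, a global equivalence is constructed that relabels the energy in
  arbitrarily short intervals. Finally, no stationary super-Hamiltonian that
  is quadratic in momenta and has a regular Newtonian limit is equivalent to
  the derived dust system by a map preserving the energy.
\end{abstract}

\maketitle

\section{Introduction}
A quantum theory of gravitational collapse needs a classical phase space to
start from, and the equations of motion do not determine this space uniquely.
The difficulty appears already for a spherically symmetric thin shell.

Two constrained systems describe the shell in a reparametrization-invariant
way. The {\em Warsaw} system \cite{HKK,HB} was guessed from the equations of
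motion. Its super-Hamiltonian is quadratic in momenta and easy to quantize.
The {\em Potsdam} system \cite{HK,H} was derived from the Einstein-Hilbert
action and is much more complicated. H\'aj\'{\i}\v{c}ek \cite{source} reduced
both, at a fixed interior mass $E$, to three-dimensional presymplectic
manifolds $\Gamma_1$ and $\Gamma_E$. He then looked for an isomorphism that
preserves the radius, the radial velocity and the total energy. We call such a
map a {\em strict} equivalence. He found the following.
\begin{enumerate}
\item Away from the turning points, the map is governed by an ordinary
  differential equation.
\item For dust, this equation can be integrated. The map exists locally
  everywhere, but each maximal solution diverges at some parabolic
  trajectories.
\end{enumerate}

Several questions were left open.
\begin{enumerate}
\item The proof rests on explicit integrals for dust. It does not tell whether
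  either half of the result holds for other matter.
\item Strictness is a strong demand. A map that mixes the radius with other
  variables might exist globally.
\item A guess is not unique. Another quadratic super-Hamiltonian might succeed
  where the Warsaw one fails.
\end{enumerate}

Later work has clarified how the Hamiltonian depends on the choice of time
\cite{HK2} and has extended its derivation to general matter \cite{KMM}.
Gladush \cite{G} related two effective dust actions, written in the interior
and the exterior Schwarzschild coordinates, by a canonical transformation of
the extended phase space. Vaz \cite{V} compared quantum theories based on
different times. Lange and Reall \cite{LR} recently brought the exterior-time
Hamiltonian of a charged shell to a quadratic form in a near-extremal
approximation. To our knowledge, the three questions have not been answered.
They are the subject of the present paper.

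We proceed as follows. Sec.~\ref{sec:dyn} describes the radial motion. In
Sec.~\ref{sec:forms}, the two presymplectic forms are brought to a common
shape that is regular at horizons and turning points. Sec.~\ref{sec:strict}
deals with the first question, for an arbitrary equation of state and all
$E\geq0$. We show that
\begin{enumerate}
\item a local strict equivalence exists around a state if and only if the
  state is not static, and
\item a global one exists if and only if there is no static state and no
  finite escape energy.
\end{enumerate}
Thus neither half of the dust result is general. Pressure can destroy the
local equivalence, and tension can make it global.

Sec.~\ref{sec:energy} turns to the second question. Under two mild
assumptions, which dust satisfies, nothing is gained by requiring only that
the total energy be preserved. In Sec.~\ref{sec:dust} we show that this last
requirement cannot be dropped: for dust, $\Gamma_1$ and $\Gamma_E$ {\em are}
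globally isomorphic as presymplectic manifolds. The same section answers the
third question in the negative for all stationary quadratic super-Hamiltonians
with a regular Newtonian limit.

These results have a simple physical origin. The total energy is conjugate to
the interior Schwarzschild time in $\Gamma_1$ and to the exterior one in
$\Gamma_E$. Along a finite piece of trajectory, the lag between the two clocks
can be absorbed in a coordinate transformation. This becomes impossible if the
shell can linger arbitrarily long, either near an equilibrium or at large
radii.

The general tools that we use are known. Global cross-sections and transit
integrals govern the solvability of an equation $X\Delta=f$ for a vector field
$X$ \cite{DH,DL}, and periods serve as invariants of Hamiltonian systems on
surfaces \cite{DMT}. What we add is the determination of these obstructions
for shells. The necessary arguments are given in full.

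\section{Description of the radial motion}
\label{sec:dyn}
We set $G=c=1$, and `smooth' means $C^\infty$.

\subsection{The shell equations}
The shell joins two pieces of Kruskal spacetimes. The left (interior) mass
$E_-=E\geq0$ is a fixed parameter. The right (exterior) mass $E_+=H>0$ is the
total energy. We write
\[
  \ve:=H-E,\qquad F_\pm:=1-\frac{2E_\pm}{R},
\]
where $R$ is the radius of the shell. The matter has surface density $\rho$
and pressure $p$. It is described by the mass function $M(R)=4\pi R^2\rho$,
which can be any smooth positive function on $(0,\infty)$. Energy conservation
gives
\[
  \gamma:=\frac{RM'}{M}=-\frac{2p}{\rho}.
\]

Let $s$ be the proper time and $T_\pm$ the Schwarzschild times, and define
$y:=dR/ds$ and $x_\pm:=F_\pm\,dT_\pm/ds$. The junction conditions \cite{I,HB}
read
\be
  x_\pm=\frac{\ve}{M}\mp\frac{M}{2R},\qquad
  y^2=Y(R,H):=x_-^2-F_-=x_+^2-F_+ .
\label{motion}
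\ee
In particular, $Y>0$ for $R<2\max(E,H)$.

\subsection{The surface of radial states}
Let $Q$ be the set of all $(R,H,y)$ with $R>0$, $H>0$ and $y^2=Y$. The
proper-time evolution is generated by the vector field $X$ with
\be
  XR=y,\qquad XH=0,\qquad
  Xy=\tfrac12\partial_RY=x_\pm a_\pm-\frac{E_\pm}{R^2},
\label{X}
\ee
where $a_\pm:=\partial_Rx_\pm$ at fixed $H$. The integral curves of $X$ will
be called {\em trajectories} and its zeros {\em static states}.

We have $\partial_HY=2x_-/M$. The functions $y$, $Xy$ and $x_-$ have no common
zero, because $y=x_-=0$ implies $R=2E$ and $Xy=-E/R^2\neq0$. Hence $Q$ is a
smooth surface, and
\be
  \sigma:=\frac{dR\wedge dH}{y}=\frac{dy\wedge dH}{Xy}
  =\frac{M\,dR\wedge dy}{x_-}
\label{sigma}
\ee
is a smooth area form on it. Global coordinates on $Q$ are $(x_-,y)$ if $E>0$
and $(R,y)$ if $E=0$. Every smooth function $f$ on $Q$ satisfies
\be
  df\wedge dH=(Xf)\,\sigma .
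\label{ident}
\ee
This is evident for $y\neq0$ and follows elsewhere by continuity. The static
states are therefore the points at which $dH=0$.

\subsection{Turning points}
\label{sec:turn}
For $R\geq2E$, the function $Y$ factorizes:
\be
  Y=\frac{(H-h_r)(H-h_l)}{M^2},\qquad
  h_{r,l}(R):=E\pm M\sqrt{F_-}-\frac{M^2}{2R},
\label{hrl}
\ee
with the upper sign for $h_r$. Let $Z\subset Q$ be the set $y=0$.

For $E>0$, $Z$ is the part $H>0$ of the curve $R=2E/(1-x_-^2)$, $-1<x_-<1$. On
this curve, $H=h_l$ for $x_-\leq0$ and $H=h_r$ for $x_-\geq0$. We call its
ends $x_-\to-1$ and $x_-\to1$ the left and the right infinity. For $E=0$, $Z$
is the part $H>0$ of the curve $x_-=1$, $H=h_r(R)$. There is then only the
right infinity, and $h_r\leq R/2$ controls the other end. In both cases, $H$
tends to zero at each end of a component of $Z$ that is not an infinity.

By Eq.~(\ref{ident}) with $f=y$, the static states are exactly the critical
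points of the restriction of $H$ to $Z$. Inserting
$a_-=-\gamma x_+/R-(x_--x_+)/(2R)$ and $2E/R=1-x_-^2$ into Eq.~(\ref{X}), we
obtain
\be
  Xy=-\frac{1-(1-2\gamma)x_+x_-}{2R}\qquad\text{on }Z.
\label{acc}
\ee

We say that the shell has a {\em finite escape energy} $H_*$ if
\[
  H_*=\lim_{R\to\infty}h_r(R)
\]
exists and $0<H_*<\infty$. This is the total energy of a shell at rest at the
right infinity. For dust, $H_*=E+M$.

\section{Cartan forms}
\label{sec:forms}
\subsection{The two systems}
We take the two reduced systems from Ref.~\cite{source}. The variables used
there are $u_\pm=-(x_\pm+y)$, $v_\pm=x_\pm-y$ and $\tilde P_\pm=\tau_\pm/4$,
where
\be
  \tau_\pm:=T_\pm+2E_\pm\ell_\pm,\qquad
  \ell_\pm:=\ln\left|\frac{x_\pm+y}{x_\pm-y}\right| .
\label{tau}
\ee
Unlike $T_\pm$, the coordinates $\tau_\pm$ are regular at the horizons. Both
$\Gamma_1$ and $\Gamma_E$ equal $Q\times\mathbb R$, with the third coordinate
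$\tau_-$ on $\Gamma_1$ and $\tau_+$ on $\Gamma_E$. We often write just $\tau$.

The Warsaw super-Hamiltonian is
\[
  {\mathcal C}_1=\tfrac12\left(F_-^2p_R^2+F_-M^2
  -\left(p_T+E-\frac{M^2}{2R}\right)^2\right).
\]
The constraint is solved by $p_T=-H$ and $p_R=My/F_-$, so the Cartan form is
\be
  \Theta_1=\frac{My}{F_-}\,dR-H\,dT_- .
\label{th1}
\ee
The Cartan form of the Potsdam system at fixed $E$ is
\[
  \Theta_E=\left(\frac{R^2}{4}-E^2\right)d\ell_-
  -\left(\frac{R^2}{4}-H^2\right)d\ell_+-H\,d\tau_+ .
\]
Away from the horizons, Eq.~(\ref{tau}) shows that it differs by a closed form
from
\be
  \frac R2(\ell_+-\ell_-)\,dR-H\,dT_+ .
\label{thE}
\ee
We denote the presymplectic forms by $\Omega_-:=d\Theta_1$ and
$\Omega_+:=d\Theta_E$.

\subsection{A common normal form}
Where $yF_+F_-\neq0$, we use $R$ and $H$ as coordinates. At fixed $R$, we have
$\partial_Hx_\pm=1/M$ and $y\,\partial_Hy=x_-/M$, so that
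\[
  \partial_H\ell_\pm=\frac{2(x_\pm x_--y^2)}{MyF_\pm}.
\]
Since $x_+x_--y^2=F_++Mx_+/R$, it follows that
\[
  \partial_H\frac{My}{F_-}=\frac{x_-}{F_-y},\qquad
  \frac R2\,\partial_H(\ell_+-\ell_-)=\frac{x_+}{F_+y}.
\]
Eqs.~(\ref{th1}) and (\ref{thE}) then give
$\Omega_\pm=dT_\pm\wedge dH-(x_\pm/F_\pm)\sigma$.

Next, Eq.~(\ref{X}) and $Xx_\pm=ya_\pm$ imply
$X\ell_\pm=2a_\pm-2E_\pm x_\pm/(R^2F_\pm)$. Passing from $T_\pm$ to $\tau_\pm$
with the help of Eq.~(\ref{ident}), we arrive at
\be
  \Omega_\pm=d\tau\wedge dH-n_\pm\sigma,
\label{normal}
\ee
where
\be
  n_\pm:=\frac{x_\pm}{F_\pm}+2E_\pm X\ell_\pm
  =x_\pm\left(1+\frac{2E_\pm}{R}\right)+4E_\pm a_\pm .
\label{n}
\ee
The last expression is smooth on the whole of $Q$, and Eq.~(\ref{normal})
holds everywhere by continuity. (For $E=0$, Ref.~\cite{source} omits the
horizon $R=2H$ from $\Gamma_E$; Eq.~(\ref{normal}) is the smooth extension
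across it.) The functions $n_\pm$ are invariant under the time reversal
$y\mapsto-y$.

\subsection{Three notions of equivalence}
An {\em equivalence} is a diffeomorphism $\Phi:\Gamma_1\to\Gamma_E$ with
$\Phi^*\Omega_+=\Omega_-$. It is {\em energy-preserving} if $H\circ\Phi=H$. It
is {\em strict} if it has the form
\[
  \Phi(q,\tau)=(q,\phi(q,\tau)),\qquad q\in Q.
\]
The last condition says that $u_-$ and $v_-$ are preserved, as is required in
Ref.~\cite{source}. Local equivalences are defined in the same way on open
subsets.

\section{Search for a strict equivalence}
\label{sec:strict}
\subsection{The differential equation and its local solutions}
By Eq.~(\ref{normal}), a strict equivalence has to satisfy
\be
  d(\phi-\tau)\wedge dH=(n_+-n_-)\,\sigma .
\label{pde}
\ee
At a static state, $x_\pm^2=F_\pm$ and $x_\pm a_\pm=E_\pm/R^2$, and
Eq.~(\ref{n}) yields $x_\pm n_\pm=1$. Thus $F_\pm>0$ there, and
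\[
  n_+-n_-=\frac{M}{Rx_+x_-}\neq0 .
\]
The left-hand side of Eq.~(\ref{pde}) vanishes at such a state, so there is no
solution.

Where $dH\neq0$, Eq.~(\ref{pde}) is equivalent to $\phi=\tau+\Delta(q)$
together with
\be
  X\Delta=n_+-n_- .
\label{coh}
\ee
This is locally solvable wherever $X\neq0$. We have shown:
\begin{thm}
\label{t:local}
For every mass function and every $E\geq0$, a local strict equivalence exists
around $(q,\tau)$ if and only if $q$ is not static.
\end{thm}

\subsection{Comparison of the two clocks}
Let $c$ be a compact arc of a trajectory on which $F_\pm>0$. Then
$|x_\pm|=\sqrt{F_\pm+y^2}$, and the signs of $x_\pm$ are constant on $c$. The
Schwarzschild durations of the arc are
\be
  t_\pm:=\int_c\frac{\sqrt{F_\pm+y^2}}{F_\pm}\,ds\ \geq\ \int_c|dR| .
\label{t}
\ee
By Eq.~(\ref{n}),
\be
  \int_cn_\pm\,ds=(\operatorname{sgn}x_\pm)\,t_\pm
  +2E_\pm\ell_\pm\big|_{\partial c}.
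\label{nt}
\ee
For $0<F\leq1$, the function
\[
  K(F,y):=-\partial_F\frac{\sqrt{F+y^2}}{F}
  =\frac{(F+y^2)+y^2}{2F^2\sqrt{F+y^2}}
\]
is positive and satisfies $K\geq|y|$. Let $\bar K$ be its mean over $F$
between $F_+$ and $F_-$. As $F_--F_+=2\ve/R$, we obtain
\be
  t_+-t_-=\ve L,\qquad L:=\int_c\frac{2\bar K}{R}\,ds
  \ \geq\ 2\int_c\frac{|dR|}{R}.
\label{lag}
\ee
This estimate does not contain the mass function. It replaces the explicit
integrals of Ref.~\cite{source}.

\subsection{Global solutions}
\label{sec:global}
In this subsection, we assume that there is no static state. Suppose that some
embedded curve in $Q$ meets every trajectory exactly once and transversally.
We can then set $\Delta=0$ on it and integrate Eq.~(\ref{coh}) along the
trajectories. The result is smooth by the implicit function theorem. We call
such a curve a cross-section.

If $Z$ is empty, then $Y$ has no zero and is positive everywhere. The surface
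$Q$ consists of two copies of the quadrant $R>0$, $H>0$, and the set $R=1$ is
a cross-section.

Let $Z$ be non-empty. On each of its components, $H$ is strictly monotonic and
cannot tend to zero at both ends. Each component therefore reaches an
infinity. Since $h_r>h_l$ for $R>2E$, some component $Z_0$ reaches the right
infinity. Moreover, $H$ increases along $Z_0$ towards this end. Indeed, either
$H\to0$ at the other end, or that end is the left infinity and we use
$h_r>h_l$ again. Thus $h_r'>0$ for large $R$, and $h_r$ has a limit
$H_*\in(0,\infty]$. There are two cases.

\underline{$H_*=\infty$}. Then $M\geq h_r-E\to\infty$, and so $h_l\to-\infty$.
No component reaches the left infinity. Hence $Z=Z_0$, and $H$ maps $Z$
bijectively onto $(0,\infty)$. For each $h>0$, the function $Y(\cdot,h)$ has
exactly one zero. It is simple, and $Y>0$ below it. Each level $H=h$ is
therefore a single trajectory, and $Z$ is a cross-section.

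\underline{$H_*<\infty$}. Choose $R_0>2\max(E,H_*)$ such that $h_r>0$ and
$h_r'>0$ on $[R_0,\infty)$. For $h_r(R_0)<h<H_*$, define $R_t(h)>R_0$ by
$h_r(R_t)=h$. By Eq.~(\ref{hrl}), there is an arc $c_h$ of energy $h$ that
expands from $R_0$ to $R_t$ and returns to $R_0$. As $h\to H_*$, we have
$R_t\to\infty$, while the end points of $c_h$ converge to points of $Q$ with
$F_\pm>0$.

Along $c_h$, we have $x_->0$. The sign of $x_+$ is independent of $h$ by
continuity. If a global solution $\Delta$ existed, its increment along $c_h$
would stay bounded. By Eqs.~(\ref{coh}) and (\ref{nt}), so would
\[
  (\operatorname{sgn}x_+)\,t_+-t_- .
\]
For $x_+<0$, this contradicts Eq.~(\ref{t}). For $x_+>0$, the number
$\ve=M(x_++x_-)/2$ is positive and increases with $h$, and Eq.~(\ref{lag})
gives
\be
  t_+-t_-\geq4\ve\ln\frac{R_t}{R_0}\ \longrightarrow\ \infty .
\label{log}
\ee
There is no global solution in this case.

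Together with Theorem~\ref{t:local}, this proves:
\begin{thm}
\label{t:global}
For every mass function and every $E\geq0$, the following are equivalent.
\begin{enumerate}
\item There is a strict equivalence of $\Gamma_1$ and $\Gamma_E$.
\item The shell has no static state and no finite escape energy.
\item Either $Z$ is empty, or $H:Z\to(0,\infty)$ is a diffeomorphism.
\end{enumerate}
\end{thm}
If these conditions hold and $Z$ is non-empty, two solutions of
Eq.~(\ref{coh}) differ by a function of $H$. Exactly one solution is odd in
$y$, namely the one that vanishes on $Z$. The time reversal
$(y,\tau)\mapsto(-y,-\tau)$ then singles out a unique map.

\subsection{Particular equations of state}
\label{sec:examples}
\underline{$p\geq0$}. Here $M$ is non-increasing. For large $R$, the function
$h_r=E+M(\sqrt{F_-}-M/2R)$ is positive and bounded. Thus $Z$ is non-empty and
$H$ is bounded on it, so there is no strict equivalence. If $M\to0$ as
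$R\to\infty$, then $h_r\to E$ from above, and $H$ attains a maximum on $Z$.
Even the local equivalence fails at this static state. This happens whenever
$p/\rho$ is a positive constant.

\underline{$-\rho/2\leq p\leq0$}. Here $0\leq\gamma\leq1$, and $\gamma$ need
not be constant. On $Z$ we have $|x_+|<1$ and $|x_-|\leq1$, so Eq.~(\ref{acc})
excludes static states. The function $M$ is non-decreasing, and $M/R$ is
non-increasing with a limit $\mu\geq0$. If $\mu\geq2$, then
$x_--x_+=M/R\geq2$ and $Z$ is empty. If $\mu<2$, then
$h_r-E=M(1-\mu/2+o(1))$. Hence {\em a global strict equivalence exists if and
only if $M$ is unbounded}. In particular, it exists for every constant
$p/\rho\in[-1/2,0)$, however small the tension.

\underline{$p/\rho=\text{const}<-1/2$}. Here $M/R\to\infty$ and
$h_r\to-\infty$, so a strict equivalence exists exactly if $Z$ is empty. Since
$2h_r/R=1-(\sqrt{F_-}-M/R)^2$, this means that $M/R\geq1+\sqrt{F_-}$ for all
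$R>2E$. For a domain wall, $p=-\rho$, the condition becomes
$8\pi\rho E\geq(1+x)^2(1-x)$ for all $x\in(0,1)$. The maximum lies at $x=1/3$,
and the two systems are strictly equivalent if and only if
\[
  \pi\rho E\geq\frac4{27}.
\]

\section{Maps that preserve only the energy}
\label{sec:energy}
We now allow $\Phi$ to change $R$ and $y$ in any way, also depending on
$\tau$. Throughout this section we assume that
\begin{enumerate}
\item[(A)] there are only finitely many static states, and
\item[(B)] $M(R)/R$ does not tend to $2$ as $R\to\infty$.
\end{enumerate}
We suppose that an energy-preserving equivalence $\Phi$ exists but no strict
one does, and we shall reach a contradiction.

\subsection{The invariant time form}
\label{sec:theta}
Remove the static states from a level surface $H=h$ in $Q\times\mathbb R$. The
components of what remains are products of a trajectory with $\mathbb R$; we
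call them {\em sheets}. The equation $\Omega_\pm=\theta_\pm\wedge dH$
determines a unique one-form on each sheet. By Eq.~(\ref{normal}), it is the
closed form
\be
  \theta_\pm=d\tau-n_\pm\,ds .
\label{theta}
\ee
The map $\Phi$ preserves the set $dH=0$. It therefore permutes the sheets of
each level, and $\Phi^*\theta_+=\theta_-$.

We also need an observation on end points. Let $q(h)$ and $\tilde q(h)$ be
points of energy $h$ that depend smoothly on $h$ and lie on one non-static
trajectory for $h=h_*$. In a flow box along that trajectory, $H$ is a
transversal coordinate. Hence, for $h$ near $h_*$, the two points are joined
by an arc whose duration is smooth in $h$. The integral of $n_\pm\,ds$ along
this arc is smooth as well.

\subsection{Closed trajectories}
Call an energy $h$ {\em generic} if $h\neq E$ and no static state has this
energy. Every component of $Z$ that does not reach an infinity contains a
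static state. By (A), $Z$ thus consists of finitely many arcs on which $H$ is
strictly monotonic. A generic level therefore contains finitely many turning
points and finitely many closed trajectories.

At the smallest radius of a closed trajectory, $y=0$ and $Xy>0$.
Eq.~(\ref{X}) gives $x_\pm\neq0$ there, so $F_\pm>0$ along the whole
trajectory. Its sheet is a cylinder, and Eq.~(\ref{nt}) shows that the period
of $\theta_\pm$ has the modulus $t_\pm$. Since $\Phi$ permutes the cylinders,
the sums of $t_+$ and of $t_-$ over all closed trajectories of the level are
equal. By Eq.~(\ref{lag}), however, each difference $t_+-t_-$ is non-zero and
has the sign of $\ve$. Hence generic levels contain no closed trajectory.

It follows that there are no radii $R_1<R_2<R_3$ with
\be
  \max(0,h_r(R_2))<\min(h_r(R_1),h_r(R_3)),
\label{wr}
\ee
and none with
\be
  h_l(R_2)>\max(0,h_l(R_1),h_l(R_3)).
\label{wl}
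\ee
Otherwise, take a generic $h$ between the two sides of the inequality. By
Eq.~(\ref{hrl}), $Y(\cdot,h)$ is positive on an interval around $R_2$ that is
bounded by two zeros. These are simple, so the interval carries a closed
trajectory.

\subsection{Separatrices}
By Theorem~\ref{t:global}, there is a static state or a finite escape energy,
and so $\sup h_r>0$. In each of three cases, we now choose an energy $h_*$ and
a family of arcs $c_h$, defined for $h$ close to $h_*$ on one side of it.

\underline{(i) The supremum is finite and not attained}. Denote it by $h_*$.
It is approached as $R\to\infty$. As (\ref{wr}) is excluded, $\max(0,h_r)$ is
non-decreasing. Thus $h_*$ is a finite escape energy, and $h_r'>0$ for large
$R$ by (A). We take the arcs $c_h$ of Sec.~\ref{sec:global}. At their turning
points, $x_-\to1$ and $|x_+|\to1$. Since $M/R=x_--x_+$, assumption (B) forces
$x_+>0$. Hence $h_*>E>h_l$, and $Y(\cdot,h_*)$ is positive everywhere. The
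level $h_*$ consists of exactly two trajectories.

\underline{(ii) The supremum is infinite}. Again $\max(0,h_r)$ is
non-decreasing, so $h_r\to\infty$ and $h_l\to-\infty$. As (\ref{wl}) is
excluded, $\max(0,h_l)$ is non-increasing. Together with (A), this shows that
$Z$ is connected and $H$ is strictly monotonic on it. There is no finite
escape energy, so there must be a static state. Let $R_*$ be its radius and
$h_*$ its energy. The function $Y(\cdot,h_*)$ is positive below $R_*$ and
negative above it. The level $h_*$ thus contains exactly two non-static
trajectories. For $h<h_*$, let $c_h$ run from a fixed $R_0<R_*$ to the turning
point and back to $R_0$.

\underline{(iii) The supremum is attained}. Denote it by $h_*=h_r(R_*)$. This
is a maximum of $H$ on $Z$, hence a static state. It is the only maximum, by
(A) and the exclusion of (\ref{wr}). Thus $Y(R,h_*)>0$ for $R\neq R_*$. The
level $h_*$ contains four non-static trajectories, distinguished by the signs
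of $y$ and of $R-R_*$. For $h>h_*$ there are no turning points, and we let
$c_h$ expand from a fixed $R_0<R_*$ to a fixed $R_0'>R_*$.

In cases (ii) and (iii), we choose $R_0>2\max(E,h_*)$. This is possible
because $F_\pm>0$ at a static state.

In all three cases, the end points $q(h)$ and $q'(h)$ of $c_h$ are smooth in
$h$ up to $h_*$, where they lie on two different non-static trajectories.
Consider the images of $(q(h),0)$ and $(q'(h),0)$ under $\Phi$. They lie on
one sheet for $h\neq h_*$ and on two different sheets for $h=h_*$.

In cases (i) and (ii), the level $h_*$ has only two sheets. In case (iii), $y$
has the same sign at both images by continuity, so one limiting sheet has
$R<R_*$ and the other $R>R_*$. Up to an exchange and a time reversal, the
limiting sheets are therefore those over $q(h_*)$ and $q'(h_*)$.

The sheets in question are simply connected, so the integrals of $\theta_\pm$
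depend only on the end points. From $\Phi^*\theta_+=\theta_-$, the observation
of Sec.~\ref{sec:theta} and Eq.~(\ref{nt}), we conclude that
\be
  t_+(h)+t_-(h)\quad\text{or}\quad t_+(h)-t_-(h)
  \quad\text{is smooth up to }h_* .
\label{alt}
\ee

In case (i), this contradicts Eqs.~(\ref{t}) and (\ref{log}).

In cases (ii) and (iii), the arcs stay in a compact subset of $Q$ on which
$F_\pm>0$. The quantities $t_\pm$ and $L$ are then bounded above and below by
positive multiples of the proper duration $s(h)$ of $c_h$. We have
$s(h)\to\infty$, for otherwise a limit of the arcs would join $q(h_*)$ to
$q'(h_*)$. On the other hand, $\int s(h)\,dh$ is the $\sigma$-area swept out
by the arcs, which is finite. Thus $t_\pm$ and $L$ diverge, but $L$ is
integrable.

By (\ref{alt}), the function $t_+-t_-=(h-E)L$ must now be smooth up to $h_*$.
For $h_*\neq E$ this is impossible, because $L$ diverges. For $h_*=E$, the
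function either vanishes at $h_*$, and then $L$ is bounded, or it does not,
and then $L$ is not integrable. We have reached a contradiction in every case,
and so:
\begin{thm}
\label{t:energy}
Under assumptions (A) and (B), an energy-preserving equivalence of $\Gamma_1$
and $\Gamma_E$ exists if and only if a strict one does.
\end{thm}

This settles all equations of state with constant $p/\rho$, that is
$M=M_0R^\gamma$. For $0\leq\gamma\leq1$ there are no static states. For other
$\gamma$, the product $x_+x_-$ is analytic along the curve of
Sec.~\ref{sec:turn} and tends to $1$ or $\pm\infty$ at its ends. The
expression (\ref{acc}) then has finitely many zeros, and (A) holds. Assumption
(B) fails only for $M=2R$, where a strict equivalence exists anyway.

\section{The case of dust}
\label{sec:dust}
Let $M$ be constant from now on. By Theorem~\ref{t:energy}, no equivalence
preserves the energy. We first calculate the obstruction exactly and then draw
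two consequences.

\subsection{Adapted coordinates}
\label{sec:adapted}
Define
\[
  w:=\frac1R,\qquad S:=H+E,\qquad k(H):=1-\frac{\ve^2}{M^2},\qquad z:=y^2+k .
\]
The radial equation becomes $z=Sw+M^2w^2/4$. Hence $(H,y)$ are global
coordinates, and $Q$ is the region $z>0$ of the half-plane $H>0$. Levels with
$k>0$ are single bound trajectories. The other levels consist of two
trajectories, one with $y>0$ and one with $y<0$. The zeros of $k$ in
$(0,\infty)$ will be called {\em thresholds}. They are $E+M$ and, if $E>M$,
also $E-M$.

The derivative $z_w:=S+M^2w/2$ satisfies $z_w^2=S^2+M^2z=4EH+M^2+M^2y^2$. Thus
$w$ extends smoothly to the whole half-plane, with $z_w>0$ and
$z/w=(S+z_w)/2>0$. Since $Xy=-w^2z_w/2$, Eqs.~(\ref{sigma}) and (\ref{normal})
give
\[
  \Omega_\pm=\left(d\tau+\frac{2n_\pm}{w^2z_w}\,dy\right)\wedge dH .
\]
Near $z=0$, we find
\[
  w^2z_w=\frac{z^2}{S}\left(1+O(z^2)\right),\qquad
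  n_\pm=\frac{\ve}{M}+\left(\frac{2E_\pm\ve}{M}\mp\frac M2\right)\frac zS
  +O(z^2).
\]
The coefficient of $dy$ is therefore $N_\pm+r_\pm$, where $r_\pm$ is smooth on
the whole half-plane and
\be
  N_\pm(H,y):=\frac{2S\ve}{Mz^2}
  +\left(\frac{4E_\pm\ve}{M}\mp M\right)\frac1z .
\label{N}
\ee
We absorb $\int_0^yr_\pm\,dy$ into $\tau$ and obtain the exact form
\be
  \Omega_\pm=(d\tau+N_\pm\,dy)\wedge dH .
\label{dustform}
\ee

For $k>0$, the integrals of $1/z$ and $1/z^2$ over all $y$ are $\pi k^{-1/2}$
and $\pi k^{-3/2}/2$. Using $k'=-2\ve/M^2$, one checks by differentiation that
\be
  \int_{-\infty}^\infty N_\pm\,dy=\pi I_\pm'(H),\qquad
  I_+:=\frac{MS(1-2k)}{\sqrt k},\qquad I_-:=\frac{M(S-4Ek)}{\sqrt k}.
\label{I}
\ee
Expressions of this type are familiar from the mass spectra of quantum shells:
$I_-$ at $E=0$ from Ref.~\cite{HKK}, and $I_+$ from the work of Berezin,
Boyarsky and Neronov \cite{BBN}. Their difference $I_--I_+=2M\ve\sqrt k$ is
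not smooth at the thresholds. This is the obstruction.

\subsection{A global equivalence}
Let $H_*$ be a threshold. The functions $I_\pm^{-2}$ are analytic near $H_*$
and have simple zeros there with equal derivatives. Hence there is a unique
analytic function $g_0$ near $H_*$ with $g_0(H_*)=H_*$ and
$I_+^{-2}\circ g_0=I_-^{-2}$. Its expansion is
\[
  g_0(H)=H+\frac{8(H-H_*)^2}{H_*+E}+O\left((H-H_*)^3\right).
\]
On the side $k>0$, both $I_\pm$ are positive near $H_*$, so that
$I_+\circ g_0=I_-$ there.

Let $\chi$ be a smooth function with support in $(-1,1)$ that equals $1$ near
$0$. For small $\delta>0$, put
\[
  g(H):=H+\chi\left(\frac{H-H_*}{\delta}\right)(g_0(H)-H)
\]
within the distance $\delta$ of each threshold, and $g(H):=H$ elsewhere. Then
$g'=1+O(\delta)$, so $g$ is an increasing diffeomorphism of $(0,\infty)$ that
fixes the thresholds. The function
\[
  \lambda(H):=\sqrt{k(g(H))/k(H)}
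\]
is smooth and positive, also at the thresholds. The map
$(H,y)\mapsto(g,\lambda y)$ multiplies $z$ by $\lambda^2$ and is therefore a
diffeomorphism of $Q$.

For any smooth function $\Delta$ on $Q$, the formula
\be
  \Phi(H,y,\tau):=\left(g(H),\ \lambda(H)y,\
  \frac{\tau}{g'(H)}+\Delta(H,y)\right)
\label{Phi}
\ee
defines a diffeomorphism of $\Gamma_1$ onto $\Gamma_E$. By
Eq.~(\ref{dustform}), it is an equivalence if
\be
  \partial_y\Delta=m:=\frac{N_-(H,y)}{g'}-\lambda N_+(g,\lambda y).
\label{m}
\ee
The function $m$ is smooth on $Q$ and even in $y$. For large $|y|$, it is
$O(y^{-2})$ together with all its $H$-derivatives, locally uniformly in $H$.
For $k>0$, Eq.~(\ref{I}) gives
\[
  \Delta_0(H):=\int_0^\infty m\,dy=\frac{\pi}{2g'}\,(I_--I_+\circ g)' .
\]
This vanishes near the thresholds, so $\Delta_0$ extends smoothly by zero to
$k\leq0$. We define
\[
  \Delta:=\Delta_0-\int_y^\infty m\,dy\quad(y\geq0),\qquad
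  \Delta:=-\Delta_0+\int_{-\infty}^ym\,dy\quad(y\leq0).
\]
The half-lines of integration lie in $Q$, and $\Delta$ is smooth for $y\neq0$.
Points with $y=0$ occur only for $k>0$, where both expressions equal
$\int_0^ym\,dy$. Hence $\Delta$ is a smooth global solution of Eq.~(\ref{m}).
We have proved:
\begin{thm}
\label{t:dust}
For dust and every $E\geq0$, the presymplectic manifolds $\Gamma_1$ and
$\Gamma_E$ are globally equivalent. For every small $\delta>0$, there is an
equivalence with $H\circ\Phi=g(H)$, $g(H)-H=O(\delta^2)$ and $g'-1=O(\delta)$,
which is strict at all energies farther than $\delta$ from $E\pm M$.
\end{thm}
It was suggested in Ref.~\cite{source} that an equivalence might be rescued by
weakening its continuity. Theorem~\ref{t:dust} shows that smoothness can be
kept, at the price of an arbitrarily small relabeling of the energy.

\subsection{Other quadratic super-Hamiltonians}
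Consider any constrained system that has, for large $R$, the Liouville form
$p_TdT+p_RdR$ and a super-Hamiltonian of second degree in the momenta. Let the
coefficients depend only on $R$, let that of $p_R^2$ be nowhere zero, and let
$H=-p_T$ be the total energy.

We complete the square by writing $p_R=\eta+\alpha(R)+\beta(R)H$, and we
absorb $\int\beta\,dR$ into $T$. Up to a closed form, the Cartan form is then
$\eta\,dR-H\,dT$. The constraint reads $\eta^2=U(H,w)$, where $U$ is a
polynomial of degree at most two in $H$.

We say that the system has a {\em regular Newtonian limit} if two conditions
hold. First, the coefficients of $U$ are smooth in $w=1/R$ up to $w=0$, so
that
\[
  U=-\kappa(H)+b(H)\,w+O(w^2),\qquad \deg\kappa\leq2,\quad\deg b\leq2 .
\]
Second, $\kappa$ has a simple zero $h_*>0$ with $b(h_*)>0$. Thus there are
weakly bound motions in an attractive $1/R$ potential. The Warsaw system is an
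example, with $\kappa=M^2k$ and $b=M^2(S-4Ek)$. Nothing is assumed about small
radii.

Put $\zeta:=\eta^2+\kappa$. Near $H=h_*$, $\zeta=0$, the implicit function
theorem gives $R=b/\zeta+r(H,\zeta)$ with a smooth $r$. In the coordinates
$(H,\eta,T)$, the presymplectic form is $\theta\wedge dH$, where
\[
  \theta=dT+\partial_HR\,d\eta .
\]
Fix a small $\eta_0>0$ and consider the two points $(h,\pm\eta_0,0)$, which
are defined for all $h$ near $h_*$. On the side $\kappa(h)>0$ they are joined
by a segment in their level surface, and along it
\be
  \int\theta=\frac{d}{dh}\int_{-\eta_0}^{\eta_0}R\,d\eta
  =\pi\left(\frac{b}{\sqrt\kappa}\right)'+\text{smooth}.
\label{guess}
\ee
Here we used that the integral of $b/\zeta$ over $|\eta|>\eta_0$ is smooth at
$h_*$. The expression (\ref{guess}) diverges as $h\to h_*$.

Suppose that there is an energy-preserving equivalence of this system with
$\Gamma_E$. As in Sec.~\ref{sec:theta}, the expression (\ref{guess}) equals
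the integral of $\theta_+$ between the images of the two points. At $h=h_*$,
the images must lie on different sheets, or else this integral would be
bounded. Hence $k(h_*)\leq0$, and $y$ has opposite signs at the two images for
all $h$ near $h_*$. On the side $\kappa>0$ the images lie on one sheet, so
$k>0$ there. Thus $h_*$ is a threshold.

By Eqs.~(\ref{dustform}) and (\ref{I}), the integral of $\theta_+$ is
$\pm\pi I_+'$ plus a smooth function. It follows that
\[
  \frac{b}{\sqrt\kappa}\mp I_+
\]
is smooth up to $h_*$. This function is also the product of $|h-h_*|^{-1/2}$
and an analytic function, so it must vanish identically. Squaring, we obtain
the polynomial identity
\be
  b^2\,(M^2-\ve^2)=\kappa\,(\ve+2E)^2(2\ve^2-M^2)^2 .
\label{poly}
\ee
The roots of $M^2-\ve^2$ are simple. Therefore the cubic
$(\ve+2E)(2\ve^2-M^2)$ divides $b$. This is impossible, because $b$ is
non-zero and has degree at most two. Hence:
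\begin{thm}
\label{t:nogo}
No stationary super-Hamiltonian that is quadratic in momenta and has a regular
Newtonian limit defines a system that is equivalent to the Potsdam dust system
$\Gamma_E$ by an energy-preserving map.
\end{thm}

Let us summarize. For every equation of state, static states and a finite
escape energy are the only obstructions to a strict equivalence, and each of
them always obstructs it. Under (A) and (B), the same holds for all maps that
preserve the energy; we have not decided what happens without these two
assumptions. For dust, the obstruction disappears if the energy may be
slightly relabeled, but no other quadratic guess with a regular Newtonian
limit removes it. All these statements are classical. They imply, however,
that the wave equation of such a guess cannot be justified by an exact, global
change of variables in the derived dust system that keeps the meaning of the
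total energy.

\section*{Appendix}
Here we compare Eq.~(\ref{coh}) with the dust equations in the preprint
version of Ref.~\cite{source}. Our $\Delta$ is four times the function used
there. With ${\mathcal P}:=M^2R^2Y$ and $a_\pm=\pm M/(2R^2)$, Eqs.~(\ref{n})
and (\ref{coh}) give
\be
  \frac{\partial\Delta}{\partial R}
  =\frac{\operatorname{sgn}y}{\sqrt{\mathcal P}}
  \left(2\ve^2-M^2+\frac{M^2S}{R}\right).
\label{dustD}
\ee
For $E=0$, we can use Eq.~(\ref{tau}) to rewrite this as
\[
  \frac{\partial(T_+-T_-)}{\partial R}
  =\frac1y\left(\frac{x_+}{F_+}-x_-\right)
  =\frac{\operatorname{sgn}y}{\sqrt{\mathcal P}}
  \left(2H^2-M^2+\frac{H(4H^2-M^2)}{R-2H}\right),
\]
in agreement with the Appendix of that reference. The equation printed there
for $E>0$ lacks the term $-M^2$ of Eq.~(\ref{dustD}) and has the opposite sign
in the last term. We have not used it. The conclusion drawn from it, that dust
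admits no global strict equivalence, is confirmed by Theorem~\ref{t:global}.

\end{document}
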